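\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\bf Poisson embeddings in complex Grassmannians:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ciccoli and Sheu on Poisson
embeddings of Stiefel manifolds and related spaces in non standard Poisson
Grassmannians. The coisotropy statement on which it rests is reduced to two
identities between $2\times2$ matrices.
\end{abstract}

\section{Introduction}

In \cite{CS} Ciccoli and Sheu exhibited a one--parameter family of conjugates
of $S(U(k)\times U(n-k))$ which are coisotropic in the standard Poisson--Lie
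group $SU(n)$. The quotients are non standard Poisson Grassmannians, belonging
to the pencil of \cite{KRR}. The main theorem of their paper
\cite[Theorem 13]{CS} identifies, as a Poisson manifold, the orbit of the base
point under each subgroup $S(U(l)\times U(n-l))$. Among these orbits are
standard Poisson Stiefel manifolds, which generalize the odd spheres found by
Sheu \cite{Sh} in projective spaces.

The aim of this paper is to prove that theorem, together with the coisotropy
statement \cite[Proposition 5]{CS}, by a short argument in linear algebra. The
only result on Poisson--Lie groups that we take for granted is that the
standard tensor on the unitary group is Poisson.

Most of the work in \cite{CS} goes into coisotropy. As in \cite{Sh}, every root
vector is conjugated and the $r$--matrix is then expanded term by term. Short
proofs are known at the midpoint $c=1/2$ of the family. Foth and Lu
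\cite[Proposition 1.1]{FL} use an Iwasawa decomposition, and Algethami and
Mudrov \cite[Proposition 3.3]{AM}, working over $\C$, use the action of the
involution on the roots. In both arguments the involution preserves the
maximal torus, which is false for the other non standard members of the
family. The whole family, for any irreducible compact Hermitian symmetric
space, is treated by De Commer, Neshveyev, Tuset and Yamashita
\cite[Section 3]{DNTY} through an analysis of interpolated Cayley transforms.
Our argument is special to Grassmannians, but it covers all values of the
parameter and needs neither the expansion nor any structure theory.

Section 2 fixes notation and writes the $r$--matrix as the flip of
$\C^n\otimes\C^n$ times a diagonal matrix of signs. This material is standard.
For the criterion of coisotropy see \cite[Section 2]{Sh}; in the case of an
involution it is the classical reflection equation of \cite{Sc}. Operators on
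$\C^n\otimes\C^n$ are also the usual language for quantum Grassmannians
\cite{NDS}.

Section 3 proves coisotropy. The new point is that the pairs $\{a,n+1-a\}$ are
nested, so that on each of the corresponding blocks the matrix of signs is a
combination of operators acting on one tensor factor only.

Section 4 describes the embeddings. We keep from \cite{CS} the idea of
presenting one orbit as a quotient of several Poisson--Lie subgroups. The block
matrix computations and the symmetry lemma used there are replaced by one
observation, valid for all $l$: the stabilizer commutes with an off--diagonal
corner of a projection, and this corner is a multiple of a partial isometry. A
final remark answers a question of \cite{CS} about Poisson pencils.

\section{Poisson--Lie and coisotropic subgroups}

\subsection{The standard structure}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$ and $e_{ij}$ the matrix
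units, and write $X\wedge Y=X\otimes Y-Y\otimes X$. The standard Poisson--Lie
tensor \cite{LW} on $U(n)$, and on $SU(n)$, is $\pi(g)=L_gr-R_gr$, where
$L_g$, $R_g$ are the translations and
\[
r=r_n=\sum_{i<j}\imath(e_{ij}+e_{ji})\wedge(e_{ij}-e_{ji})
\in\wedge^2\mathfrak{su}(n).
\]
As $\mathfrak u(n)$ is a real form of $M_n(\C)$, we may view its $2$--tensors
as operators on $\C^n\otimes\C^n$, with $\Ad_g$ acting as conjugation by
$g\otimes g$. The summand above is $2\imath\,e_{ji}\wedge e_{ij}$, so
\begin{equation}\label{sign}
r=2\imath F\Sigma,\qquad F(u\otimes v)=v\otimes u,\qquad
\Sigma(e_i\otimes e_j)=\sgn(j-i)\,e_i\otimes e_j ,
\end{equation}
with $\sgn 0=0$.

Let $\Pi$ be the orthogonal projection on $\langle e_1,\dots,e_l\rangle$ and
$\Pi^\perp=1-\Pi$. Placing $r_l$ and $r_{n-l}$ in the two diagonal blocks, we
read from (\ref{sign}) that
\begin{equation}\label{split}
r_n=r_l+r_{n-l}+2\imath F(\Pi\otimes\Pi^\perp-\Pi^\perp\otimes\Pi).
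\end{equation}
For $g\in U(l)\times U(n-l)$ the last term is fixed by $\Ad_g$, and so it
cancels in $\pi(g)$. Hence $U(l)\times U(n-l)$ is a Poisson--Lie subgroup
(that is, $\pi$ is tangent to it), and it carries the product of the standard
structures. Since $r_l$ and $r_{n-l}$ involve only traceless matrices,
\[
K_l=S(U(l)\times U(n-l))
\]
is a Poisson--Lie subgroup too. So are the unitary and special unitary groups
of either block, each with its standard structure.

\subsection{Coisotropic subgroups}

Let $G$ be $U(n)$ or $SU(n)$. A closed subgroup $H$ is \emph{coisotropic} if
$L_h^{-1}\pi(h)\in\mathfrak h\wedge\mathfrak g$ for every $h\in H$, that is, if
\begin{equation}\label{crit}
r-\Ad_{h^{-1}}r\in\mathfrak h\wedge\mathfrak g\qquad\text{for all }h\in H.
\end{equation}
In that case the differential of $G\to G/H$ kills
$\pi(gh)-R_h\pi(g)=L_{gh}(r-\Ad_{h^{-1}}r)$. Thus $\pi$ projects to a tensor on
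$G/H$, which is Poisson because $\pi$ is.

\section{Poisson Grassmannians}

Let $0\le 2k\le n$ and $c\in[0,1]$. Fix real numbers $\alpha,\beta$ with
$\alpha^2=c$ and $\beta^2=1-c$, write $a'=n+1-a$, and set
\[
W=W^n_k=\langle\,\alpha e_a+\beta e_{a'}\ :\ 1\le a\le k\,\rangle .
\]
Let $H=H^n_k$ be the stabilizer of $W$ in $U(n)$, and let $SH=H\cap SU(n)$.
Then $H=\Ad_\sigma(U(k)\times U(n-k))$ and $SH=\Ad_\sigma K_k$, where
\[
\sigma e_a=\alpha e_a+\beta e_{a'},\qquad
\sigma e_{a'}=-\beta e_a+\alpha e_{a'}\qquad(a\le k)
\]
and $\sigma$ fixes the remaining basis vectors. For $\alpha,\beta\ge0$ this is
the matrix $\sigma(c,k)$ of \cite{CS}. The group
$\Ad_\sigma(U(n-k)\times U(k))$, which also appears there, is obtained on
replacing $(\alpha,\beta)$ by $(-\beta,\alpha)$.

\begin{proposition}\label{coiso}
The groups $H$ and $SH$ are coisotropic in $U(n)$ and $SU(n)$ respectively.
\end{proposition}

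\begin{proof}
Let $P$ be the orthogonal projection on $W$, let $Q=1-P$, and put
$\mu(X)=PXQ+QXP$. For either group, $\mathfrak h$ is the kernel of $\mu$ on
$\mathfrak g$, so $\mathfrak h\wedge\mathfrak g$ is the kernel of
$\mu\otimes\mu$ on $\wedge^2\mathfrak g$. We claim that
\begin{equation}\label{key}
(\mu\otimes\mu)(r)=2\imath\,(2c-1)\,F\,(P\otimes Q-Q\otimes P).
\end{equation}
This implies (\ref{crit}), since for $h\in H$ the map $\Ad_h$ commutes with
$\mu$ and fixes the right hand side.

From (\ref{sign}) and $(A\otimes B)F=F(B\otimes A)$ we get
$(\mu\otimes\mu)(r)=2\imath F\,\Phi(\Sigma)$, where
\begin{align*}
\Phi(Y)={}&(P\otimes P)Y(Q\otimes Q)+(Q\otimes Q)Y(P\otimes P)\\
&+(P\otimes Q)Y(P\otimes Q)+(Q\otimes P)Y(Q\otimes P).
\end{align*}
Split $\C^n$ into the planes $E_a=\langle e_a,e_{a'}\rangle$, $a\le k$, and the
middle space $E_{k+1}=\langle e_{k+1},\dots,e_{n-k}\rangle$. These are preserved
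by $P$ and $Q$, and $\Sigma$ is diagonal, so we can compute $\Phi(\Sigma)$ on
each $E_a\otimes E_b$ separately. On $E_{k+1}\otimes E_{k+1}$ both sides of
(\ref{key}) vanish, because $P=0$ on $E_{k+1}$.

For the other blocks let $D=\sum_{a\le k}(e_{aa}-e_{a'a'})$. If $a<b$, all
indices occurring in $E_b$ lie strictly between $a$ and $a'$. Therefore, on
$E_a\otimes E_b$,
\[
\Sigma=\begin{cases}
D\otimes1&\text{if }a<b,\\
-1\otimes D&\text{if }a>b,\\
\frac12(D\otimes1-1\otimes D)&\text{if }a=b\le k,
\end{cases}
\]
the last case being the definition of $\Sigma$ on $\C^2\otimes\C^2$. Since
$PQ=0$,
\begin{align*}
\Phi(D\otimes1)&=PDP\otimes Q+QDQ\otimes P,\\
\Phi(-1\otimes D)&=-P\otimes QDQ-Q\otimes PDP.
\end{align*}
On each plane $E_a$, $a\le k$, we have $D=\operatorname{diag}(1,-1)$, while $P$
and $Q$ project on the unit vectors $(\alpha,\beta)$ and $(-\beta,\alpha)$. So
on these planes
\[
PDP=(2c-1)P,\qquad QDQ=-(2c-1)Q .
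\]
In all three cases this gives $\Phi(\Sigma)=(2c-1)(P\otimes Q-Q\otimes P)$,
which is (\ref{key}).
\end{proof}

It follows that $p:g\mapsto gW$ projects $\pi$ to a Poisson tensor $\tau_c$ on
the Grassmannian $G^n_k\C$ of $k$--planes in $\C^n$. It is the same whether one
starts from $U(n)$ or from $SU(n)$. For $0<c<1$ it is called
\emph{non standard}.

\section{Poisson embeddings}

\subsection{General embeddings}

The following is the form of \cite[Lemma 8]{CS} that we need.

\begin{lemma}\label{orbit}
Let $K$ be a closed Poisson--Lie subgroup of $U(n)$. Then the orbit $KW$ is a
Poisson submanifold of $(G^n_k\C,\tau_c)$, the tensor $\pi|_K$ projects to
$K/(K\cap H)$, and $p$ induces a Poisson diffeomorphism $K/(K\cap H)\to KW$.
\end{lemma}

\begin{proof}
As $K$ is compact, $p$ identifies $K/(K\cap H)$ with the embedded submanifold
$KW$. For $g\in K$ we have $\pi(g)\in\wedge^2T_gK$ and
$\tau_c(gW)=p_*\pi(g)$, which gives all three assertions.
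\end{proof}

In particular, two such subgroups with the same orbit have Poisson
diffeomorphic quotients.

\subsection{Complex Grassmannians}

From now on $1\le k\le n/2$, $0<c<1$ and $1\le l\le n-1$. Put
\[
U_l=U(l)\times U(n-l),\qquad m=\min(k,l,n-l).
\]
Let $W'=W^{n-2m}_{k-m}$ and $H'=H^{n-2m}_{k-m}$, with the same $\alpha,\beta$.
We write $J$ for the matrix, of any size, which reverses the order of the basis.

\begin{lemma}\label{stab}
The group $U_l\cap H$ consists of the matrices
\[
A\oplus B\oplus JAJ,\qquad A\in U(m),\quad
B\in H'\cap\bigl(U(l-m)\times U(n-l-m)\bigr).
\]
\end{lemma}

\begin{proof}
An element $g\in U_l\cap H$ commutes with $\Pi$ and $P$, hence with
\[
\Pi^\perp P\,\Pi=\alpha\beta\,T,\qquad T=\sum_{a\le m}e_{a'a}.
\]
Here the range of the sum comes from the conditions $a\le k$ and $a\le l<a'$.
As $\alpha\beta\ne0$ and $g$ is unitary, $g$ commutes with $T$ and $T^*$. It
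therefore commutes with $T^*T$ and $TT^*$, the projections on the first and on
the last $m$ coordinates. So $g=A\oplus B\oplus C$, and $gT=Tg$ means
$C=JAJ$.

Now $W$ is the direct sum of $\{(\alpha x,0,\beta Jx):x\in\C^m\}$ and
$0\oplus W'\oplus0$. Any unitary matrix $A\oplus B\oplus JAJ$ preserves the
first summand, so it lies in $H$ exactly when $B\in H'$. It lies in $U_l$
exactly when $B\in U(l-m)\times U(n-l-m)$.
\end{proof}

Let $V^d_k\C$ be the Stiefel manifold of $d\times k$ matrices with orthonormal
columns. Its \emph{standard} Poisson structure is projected from $U(d)$, and
has two models:
\begin{align*}
U(d)/(1_k\times U(d-k)),&\qquad g\mapsto(ge_1,\dots,ge_k);\\
U(d)/(U(d-k)\times1_k),&\qquad g\mapsto(ge_d,\dots,ge_{d+1-k}).
\end{align*}
They are exchanged by the automorphism $g\mapsto J\bar gJ$ of $U(d)$. This
automorphism is Poisson, since complex conjugation and $\Ad_J$ both send $r$ to
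$-r$. In a product $V^l_k\C\times V^{n-l}_k\C$ we use, as in \cite{CS}, the
first model for the first factor and the second model for the second.

\begin{theorem}[Ciccoli--Sheu]\label{main}
The space $X_{l,k}=K_l/(K_l\cap\Ad_\sigma K_k)$, with the structure projected
from $K_l$, embeds in $(G^n_k\C,\tau_c)$ as a Poisson submanifold of real
codimension $m^2$. Up to Poisson diffeomorphism it is described as follows.
\begin{enumerate}
\item For $l<k$ and for $l>n-k$ it is, respectively, the non standard quotient
\[
SU(n-l)/(SH'\times1_l)\qquad\text{and}\qquad SU(l)/(1_{n-l}\times SH'),
\]
where $SH'$ is a coisotropic conjugate of $S(U(|k-l|)\times U(|n-k-l|))$. The
codimensions are $l^2$ and $(n-l)^2$.
\item For $l=k$ and for $l=n-k$ it is the standard Stiefel manifold
$V^{n-k}_k\C$, of codimension $k^2$. When $n=2k$ this is the standard
Poisson--Lie group $U(k)$.
\item For $k<l<n-k$ it is the quotient
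\[
\bigl(V^l_k\C\times V^{n-l}_k\C\bigr)/U(k)
\]
of a product of standard Stiefel manifolds by the diagonal action
$(x,y)\mapsto(xA,yA)$. The codimension is $k^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{orbit} identifies $X_{l,k}$ with the Poisson submanifold $X=K_lW$.
Scalar matrices fix $W$, so also $X=U_lW$.

Suppose $l\le k$, so that $m=l$ and the only condition on $B$ in Lemma
\ref{stab} is $B\in H'$. Multiplying $g_1\oplus g_2\in U_l$ on the right by an
element of the stabilizer with $A=g_1^{-1}$ makes the first block equal to
$1_l$. Hence $1_l\times U(n-l)$ is transitive on $X$. Its stabilizer is given
by $A=1$, and Lemma \ref{orbit} yields a Poisson diffeomorphism
\[
X\simeq U(n-l)/(H'\times1_l).
\]
In particular
\[
\dim X=(n-m)^2-(k-m)^2-(n-k-m)^2=2k(n-k)-m^2 ,
\]
while $\dim G^n_k\C=2k(n-k)$. If $l=k$, then $W'=0$ and $H'=U(n-2k)$, which
gives the Stiefel manifold of part 2. If $l<k$, the middle block has positive
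size, and in the multiplication above we can choose a scalar $B$ making the
determinant equal to $1$. Then $1_l\times SU(n-l)$ is already transitive, and
Lemma \ref{orbit} gives part 1.

If $l\ge n-k$, then $m=n-l$. The same argument, with $A$ chosen so that
$JAJ=g_2^{-1}$, gives $X\simeq U(l)/(1_{n-l}\times H')$ and the remaining
assertions of parts 1 and 2.

Finally let $k<l<n-k$, so that $m=k$ and $W'=0$. The stabilizer consists of
all $A\oplus B_1\oplus B_2\oplus JAJ$ with $A\in U(k)$, $B_1\in U(l-k)$ and
$B_2\in U(n-l-k)$. Dividing first by the blocks $B_1,B_2$, we factor the
Poisson map $U_l\to X$ into surjective submersions
\[
U_l\longrightarrow V^l_k\C\times V^{n-l}_k\C\longrightarrow X .
\]
The first is Poisson by the definition of the standard structures, hence so is
the second. The fibres of the second are the orbits of the remaining block
$A$, which acts on frames by $(x,y)\mapsto(xA,yA)$. This gives the Poisson
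diffeomorphism of part 3, and
\[
\dim X=(2lk-k^2)+\bigl(2(n-l)k-k^2\bigr)-k^2=2k(n-k)-k^2.\qedhere
\]
\end{proof}

\medskip
\noindent\emph{\underline{Remarks}}
\begin{enumerate}
\item In \cite{CS} both halves of part 1 are printed with $SU(n-l)$ and $1_l$.
For $l>n-k$ the sizes of the matrices force these to be read as $SU(l)$ and
$1_{n-l}$. The automorphism $g\mapsto J\bar gJ$ moves the block $1_{n-l}$ to
the right, as it is written there, and replaces $c$ by $1-c$.

\item The embedding of part 3 sends the class of $(x,y)$ to the column space of
$\binom{\alpha x}{\beta y}$. For $k=1$, parts 2 and 3 give the sphere
$\mathbb S^{2n-3}$ of \cite{Sh} and the hypersurfaces
$(\mathbb S^{2l-1}\times\mathbb S^{2(n-l)-1})/\mathbb T$ of
\cite[Theorem 10]{CS}.

\item The second remark after \cite[Theorem 13]{CS} asks whether the structure
of part 1 and the standard quotient structure lie in a Poisson pencil. They
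do. Conjugating (\ref{key}) by $\sigma^{-1}$ and comparing with the case $c=1$,
we recover the congruence computed in \cite{CS}:
\begin{equation}\label{cong}
\Ad_{\sigma^{-1}}r\equiv(2c-1)\,r
\pmod{\operatorname{Lie}(K_k)\wedge\mathfrak{su}(n)}.
\end{equation}
By Remark 1 we may assume $l<k$. Let $s\in SU(n-2l)\times1_l$ be the rotation
$\sigma$ attached to $W'$, and let $H_0=S(U(k-l)\times U(n-k-l))\times1_l$.
Right translation by $s$ identifies $X_{l,k}$ with $SU(n-l)/H_0$, and carries
its Poisson tensor to the projection $\rho_c$ of
\[
u\longmapsto\pi(u)+L_u(\Ad_{s^{-1}}r_{n-l}-r_{n-l}).
\]
By (\ref{split}) and then (\ref{cong}),
\[
\Ad_{s^{-1}}r_{n-l}-r_{n-l}=\Ad_{s^{-1}}r_{n-2l}-r_{n-2l}
\equiv2(c-1)\,r_{n-2l}
\]
modulo $\mathfrak h_0\wedge\mathfrak{su}(n-l)$. Thus
$\rho_c=\rho_1+2(c-1)\eta$, where $\rho_1$ is the standard structure and
$\eta$ is the projection of the left invariant field $L_ur_{n-2l}$. The tensor
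$\eta$ does not depend on $c$, and it is nonzero by (\ref{key}) with $c=1$.
Since $[\rho_c,\rho_c]=0$ for all $c\in(0,1)$, we conclude that
$[\rho_1,\eta]=[\eta,\eta]=0$.
\end{enumerate}

\end{document}
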